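\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\Lmin}{\Lambda^{\min}}
\newcommand{\lsp}{\operatorname{span}}
\DeclareMathOperator{\KP}{KP}

\title[Desingularisation of higher-rank graphs]{Desingularisation of \\ finitely aligned higher-rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16S88, 16D90, 16W50, 46L05}
\keywords{Kumjian-Pask algebra, higher-rank graph, desingularisation, Morita equivalence}

\begin{document}

\begin{abstract}
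For each finitely aligned $k$-graph $\Lambda$ we construct a row-finite $(k+1)$-graph $\hL$ without sources such that the Kumjian-Pask algebra of $\Lambda$, over any commutative ring, is a full corner of that of $\hL$. The same holds for the $C^*$-algebras. If infinite receivers occur in at most one colour, then $\hL$ can be taken to be a $k$-graph. We then show that the extra colour cannot be avoided in general: for every $k\geq 2$ there is a finitely aligned $k$-graph with three vertices, and with infinite receivers in only two colours, whose Kumjian-Pask algebra over a field is not Morita equivalent to that of any row-finite graph of rank at most $k$.
\end{abstract}

\maketitle

\section{Introduction}

Higher-rank graphs and their $C^*$-algebras are due to Kumjian and Pask \cite{KP}, who worked with row-finite graphs without sources. Their algebraic counterparts, the Kumjian-Pask algebras $\KP_R(\Lambda)$, were defined under the same hypotheses in \cite{ACaHR}. Both theories have since been extended to finitely aligned $k$-graphs \cite{RSY04, CP}, in which a vertex may receive no edges, or infinitely many edges, of a given colour. The defining relations are then much harder to handle, and many theorems are still proved only in the original setting.

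For directed graphs this costs little. The desingularisation of Drinen and Tomforde \cite{DT} turns any countable graph into a row-finite graph without sources, and it preserves the Morita equivalence class of the $C^*$-algebra and of the Leavitt path algebra \cite{AA}. In higher rank, Farthing \cite{F} and Webster \cite{W} showed how to remove the sources of a \emph{row-finite} $k$-graph without changing the Morita equivalence class of its $C^*$-algebra. Clark, Flynn and an Huef proved the corresponding theorem for the Kumjian-Pask algebras of locally convex, row-finite $k$-graphs \cite[Theorem~7.4]{CFaH}, and used it to describe their ideal structure. None of the higher-rank constructions removes infinite receivers. Farthing asked at the end of \cite{F} whether this can be done, and Webster raised the question again in \cite[Example~4.10]{W}. As far as we know it has remained open.

Here we answer the question, and for Kumjian-Pask algebras we find the least rank in which it can always be done. Let $\Lambda$ be any finitely aligned $k$-graph. In \S\ref{sec-desing} we build a row-finite $(k+1)$-graph $\hL$ without sources, and in \S\ref{sec-Morita} we show that $\KP_R(\Lambda)$ and $C^*(\Lambda)$ are full corners of $\KP_R(\hL)$ and $C^*(\hL)$ (Theorem~\ref{thm-main}). So the Morita equivalence of \cite{CFaH} needs neither row-finiteness nor local convexity, provided we allow one more colour. If $\Lambda$ is row-finite in all colours but one, the same construction gives a $k$-graph. The embedding always respects the gradings, up to an injective homomorphism of the grading groups. When $k=1$ it is graded for the usual $\Z$-gradings, which the embedding of \cite{DT} is not.

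One would of course like $\hL$ to be a $k$-graph in every case. This is impossible, whatever construction is used. In \S\ref{sec-example} we describe, for each $k\geq2$, a finitely aligned $k$-graph $\Lambda_k$ which is row-finite in all colours but two. In \S\ref{sec-sharp} we prove that, over any field, $\KP_K(\Lambda_k)$ is not Morita equivalent to the Kumjian-Pask algebra of a row-finite graph of rank at most $k$ (Theorem~\ref{thm-sharp}). We do not assume that the equivalence respects gradings, diagonals or involutions. It follows that the groupoid of $\Lambda_k$ is not equivalent to the groupoid of such a graph either. Our argument is algebraic, and it does not decide whether the $C^*$-algebra of a finitely aligned $k$-graph is always abstractly Morita equivalent to that of a row-finite $k$-graph.

Several ingredients come from earlier work. Admitting the edges at an infinite receiver a few at a time is the idea of \cite{DT}. The idempotents in Lemma~\ref{lem-gap}, and the way they decompose a vertex idempotent, are adapted from the analysis of the core by Raeburn, Sims and Yeend \cite[\S3]{RSY04}. The induction in Lemma~\ref{lem-F} is a word-reversing argument as in \cite{D}. The relations in $\Lambda_k$ were suggested by the ``compute, copy, uncompute'' scheme of reversible computation \cite{B}.

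\section{Preliminaries}

We give $\Z^k$ the coordinatewise order, with join $\vee$ and standard basis $e_1,\dots,e_k$, and put $|m|=m_1+\dots+m_k$. A \emph{$k$-graph} is a countable category $\Lambda$ with a functor $d:\Lambda\to\N^k$ such that, whenever $d(\lambda)=m+n$, there are unique $\mu\in\Lambda^m:=d^{-1}(m)$ and $\nu\in\Lambda^n$ with $\lambda=\mu\nu$. Elements of $\Lambda$ are paths, elements of $\Lambda^0$ are vertices, and elements of $\Lambda^{e_i}$ are \emph{edges of colour $i$}. The length of $\lambda$ is $|\lambda|:=|d(\lambda)|$. For $X,Y\subseteq\Lambda$ we write $XY=\{\mu\nu:\mu\in X,\ \nu\in Y,\ s(\mu)=r(\nu)\}$, omitting braces around singletons.

We say $\Lambda$ is \emph{row-finite in colour $i$} if every $v\Lambda^{e_i}$ is finite, and \emph{row-finite} if this holds for all $i$. It has \emph{no sources} if every $v\Lambda^m$ is nonempty. It is \emph{finitely aligned} if all the sets
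\[
\Lmin(\lambda,\mu):=\{(\alpha,\beta):\lambda\alpha=\mu\beta,\ d(\lambda\alpha)=d(\lambda)\vee d(\mu)\}
\]
are finite. A set $E\subseteq v\Lambda$ is \emph{exhaustive} if for each $\mu\in v\Lambda$ some $\lambda\in E$ has $\Lmin(\lambda,\mu)\neq\emptyset$; thus $\emptyset$ is not exhaustive. Unique factorisation has the following two consequences.
\begin{enumerate}
\item[(M1)] If $\lambda\mu\in\lambda'\Lambda$, then $\mu\in\alpha\Lambda$ for some $(\alpha,\beta)\in\Lmin(\lambda,\lambda')$.
\item[(M2)] If $(\alpha,\beta)\in\Lmin(\lambda_1\lambda_2,\mu)$, then $\beta=\beta_1\beta_2$, where for some $\alpha_1$ we have $(\alpha_1,\beta_1)\in\Lmin(\lambda_1,\mu)$ and $(\alpha,\beta_2)\in\Lmin(\lambda_2,\alpha_1)$. Here $|\alpha_1|\leq|\mu|$.
\end{enumerate}
By (M2) and induction, it is enough to check finite alignment on pairs of edges.

\subsection*{Kumjian-Pask algebras}
Coefficient rings $R$ are commutative with $1\neq0$. For finitely aligned $\Lambda$, the $R$-algebra $\KP_R(\Lambda)$ of \cite[Definition~3.1]{CP} is universal for generators $s_\lambda$, $s_\lambda^*$ $(\lambda\in\Lambda)$ subject to:
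\begin{enumerate}
\item[(KP1)] the $p_v:=s_v=s_v^*$ $(v\in\Lambda^0)$ are mutually orthogonal idempotents;
\item[(KP2)] $s_\lambda s_\mu=s_{\lambda\mu}$ and $s_\mu^*s_\lambda^*=s_{\lambda\mu}^*$ when $s(\lambda)=r(\mu)$;
\item[(KP3)] $s_\lambda^*s_\mu=\sum_{(\alpha,\beta)\in\Lmin(\lambda,\mu)}s_\alpha s_\beta^*$;
\item[(KP4)] $\prod_{\lambda\in E}(p_v-s_\lambda s_\lambda^*)=0$ for every finite exhaustive $E\subseteq v\Lambda$.
\end{enumerate}
The same relations define $C^*(\Lambda)$ \cite{RSY04}. The map $s_\lambda\mapsto s_\lambda^*$ extends to an $R$-linear involution. By \cite[Proposition~3.3 and Theorem~3.7]{CP}, $\KP_R(\Lambda)$ is spanned by the $s_\mu s_\nu^*$ with $s(\mu)=s(\nu)$; it is $\Z^k$-graded, with $s_\mu s_\nu^*$ in degree $d(\mu)-d(\nu)$; the $s_\lambda s_\lambda^*$ commute; and
\begin{equation}\label{eq-nonzero}
r\prod_{\lambda\in E}(p_v-s_\lambda s_\lambda^*)\neq0\quad\text{if $r\in R\setminus\{0\}$ and $E\subseteq v\Lambda$ is finite and not exhaustive.}
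\end{equation}
If $\Lambda$ is row-finite without sources, we get the algebra of \cite{ACaHR}, in which (KP3) and (KP4) are replaced by
\begin{equation}\label{eq-oldKP}
s_\lambda^*s_\mu=\delta_{\lambda,\mu}p_{s(\lambda)}\ \text{ when } d(\lambda)=d(\mu),\qquad p_v=\sum_{\lambda\in v\Lambda^m}s_\lambda s_\lambda^*.
\end{equation}
In that case the graded-uniqueness theorem \cite[Theorem~4.1]{ACaHR} says that a graded homomorphism on $\KP_R(\Lambda)$ is injective if it kills no $rp_v$ with $r\neq0$. The gauge-invariant uniqueness theorem \cite[Theorem~3.4]{KP} says that a homomorphism on $C^*(\Lambda)$ is injective if it kills no $p_v$ and intertwines the gauge action with some action of $\T^k$.

As in \cite{GS} and \cite[\S7]{CFaH}, rings $A'$ and $A$ are \emph{Morita equivalent} if there is a surjective Morita context between them. This consists of an $A'$--$A$ bimodule $M$, an $A$--$A'$ bimodule $N$, and surjective bimodule maps $M\otimes_AN\to A'$ and $N\otimes_{A'}M\to A$, written as products, such that $(mn)m'=m(nm')$ and $(nm)n'=n(mn')$.

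\section{Desingularisation}\label{sec-desing}

In this section $\Lambda$ denotes a finitely aligned $k$-graph. The vertices of $\hL$ will be pairs $(v,n)$, where the level $n\in\N^l$ specifies a finite set of edges at $v$ which are to be avoided. Travelling along a path changes the level, and the sets of edges must be compatible with this.

\begin{defn}\label{defn-trunc}
Let $\rho:\Z^k\to\Z^l$ be an injective homomorphism. For $\lambda\in\Lambda$ and $n\in\Z^l$, write $\rho(\lambda):=\rho(d(\lambda))$ and $n^\lambda:=n-\rho(\lambda)$. A \emph{truncation of $\Lambda$ of rank $l$} consists of such a $\rho$ and sets of edges $E_n$ $(n\in\N^l)$ such that:
\begin{enumerate}
\item[(T1)] $E_0=\emptyset$, $E_n\subseteq E_{n'}$ for $n\leq n'$, each edge lies in some $E_n$, and each $vE_n$ is finite;
\item[(T2)] if $f\in E_n$, then $n^f\in\N^l$;
\item[(T3)] if $f\neq g$ are in $E_n$ and $(g',f')\in\Lmin(f,g)$, then $g'\in E_{n^f}$;
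\item[(T4)] $\{m\in\N^k:\rho(m)\leq n\}$ is finite for each $n$.
\end{enumerate}
\end{defn}

In (T3), $f$ and $g$ necessarily have different colours, and $g'$ is an edge of the same colour as $g$.

\begin{prop}\label{prop-trunc}
The graph $\Lambda$ has a truncation of rank $k+1$. If $\Lambda$ is row-finite in all but at most one colour, then it has a truncation of rank $k$.
\end{prop}

\begin{proof}
Since $\Lambda$ is countable and finitely aligned, there are finite sets of edges $\emptyset=W_0\subseteq W_1\subseteq\cdots$, containing every edge between them, such that $g'\in W_{j+1}$ whenever $f\neq g$ are in $W_j$ and $(g',f')\in\Lmin(f,g)$. Put
\[
\rho(m)=(m_1,\dots,m_k,-|m|),\qquad E_n=\{f\in W_{n_{k+1}}:d(f)\leq(n_1,\dots,n_k)\}.
\]
Then (T1) and (T4) are clear. If $f\in E_n$ has colour $i$, then $n^f=n-e_i+e_{k+1}\in\N^{k+1}$. If also $g\in E_n$ has colour $j\neq i$, then $(n^f)_j=n_j\geq1$ and $g'\in W_{n_{k+1}+1}$. So (T2) and (T3) hold.

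Next suppose that $\Lambda$ is row-finite in colours $1,\dots,k-1$. Each edge shares its range with only finitely many edges of these colours. So there are finite sets $\emptyset=W_0\subseteq W_1\subseteq\cdots$ with union $\Lambda^{e_k}$ such that $g'\in W_{j+1}$ whenever $g\in W_j$, $f$ is any edge of colour less than $k$, and $(g',f')\in\Lmin(f,g)$. Put
\[
\rho(m)=(m_1,\dots,m_{k-1},\,m_k-m_1-\dots-m_{k-1}),\qquad E_n=W_{n_k}\cup\bigcup_{i<k,\ n_i\geq1}\Lambda^{e_i}.
\]
Again (T1) and (T4) are clear. If $f\in E_n$ has colour $i<k$, then $n^f=n-e_i+e_k$. If it has colour $k$, then $n_k\geq1$ and $n^f=n-e_k$. This gives (T2). In (T3), if $g$ has colour $j<k$, then $(n^f)_j=n_j\geq1$. If $g$ has colour $k$, then $(n^f)_k=n_k+1$ and $g'\in W_{n_k+1}$. Either way $g'\in E_{n^f}$.
\end{proof}

Now fix a truncation of rank $l$. For $n\in\N^l$, let $F_n$ consist of the vertices of $\Lambda$ and all the paths which can be written as a product of edges $f_1f_2\cdots f_j$ with
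\[
f_1\in E_n,\quad f_2\in E_{n^{f_1}},\quad\dots,\quad f_j\in E_{n^{f_1\cdots f_{j-1}}}.
\]
By (T2), $n^\lambda\in\N^l$ for every $\lambda\in F_n$.

\begin{lemma}\label{lem-F}
\begin{enumerate}
\item\label{Fa} The sets $F_n$ increase with $n$, each path lies in some $F_n$, and each $vF_n$ is finite.
\item\label{Fb} If $\lambda\in F_n$ and $\mu\in s(\lambda)F_{n^\lambda}$, then $\lambda\mu\in F_n$.
\item\label{Fc} If $\lambda,\mu\in F_n$ and $(\alpha,\beta)\in\Lmin(\lambda,\mu)$, then $\alpha\in F_{n^\lambda}$ and $\beta\in F_{n^\mu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (T4) the paths in $F_n$ have bounded length, so \eqref{Fa} follows from (T1). Part \eqref{Fb} is immediate. We prove \eqref{Fc} for all $n$ at once, by induction on $|\lambda|+|\mu|$. It is trivial if $\lambda$ or $\mu$ is a vertex or if $\lambda=\mu$, and for distinct edges it is (T3). So by symmetry we may suppose that $\lambda=f\lambda_2$ with $f\in E_n$, $\lambda_2\in F_{n^f}$ and $|\lambda_2|\geq1$. Take $\alpha_1,\beta_1,\beta_2$ as in (M2). The inductive hypothesis for $(f,\mu)$ gives $\alpha_1\in F_{n^f}$ and $\beta_1\in F_{n^\mu}$. For $(\lambda_2,\alpha_1)$ it then gives $\alpha\in F_{n^\lambda}$ and $\beta_2\in F_{n^{f\alpha_1}}=F_{n^{\mu\beta_1}}$. Thus $\beta=\beta_1\beta_2\in F_{n^\mu}$ by \eqref{Fb}.
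\end{proof}

For $v\in\Lambda^0$, $n\in\N^l$ and $\lambda\in F_n$, define elements of $\KP_R(\Lambda)$ by
\[
Q_v^n:=p_v\prod_{f\in vE_n}(p_v-s_fs_f^*),\qquad S_\lambda^n:=s_\lambda Q_{s(\lambda)}^{n^\lambda}.
\]
Each $Q_v^n$ is a self-adjoint idempotent of degree $0$, and $Q_v^0=p_v$. Call $(v,n)$ \emph{live} if $vE_n$ is not exhaustive. By (KP4) and \eqref{eq-nonzero}, this happens exactly when $Q_v^n\neq0$.

\begin{lemma}\label{lem-gap}
Let $n\leq N$ in $\N^l$, $v\in\Lambda^0$ and $\lambda,\mu\in F_N$. Then
\begin{enumerate}
\item\label{gapa} $(S_\lambda^N)^*S_\mu^N=\delta_{\lambda,\mu}Q_{s(\mu)}^{N^\mu}$;
\item\label{gapb} $Q^n_{r(\mu)}S_\mu^N$ is $0$ if $\mu\in E_n\Lambda$, and is $S_\mu^N$ otherwise;
\item\label{gapc} $Q_v^n=\sum_{\mu\in vF_N\setminus E_n\Lambda}S_\mu^N(S_\mu^N)^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\alpha,\beta)\in\Lmin(\lambda,\mu)$. Then $\beta\in F_{N^\mu}$ by Lemma~\ref{lem-F}. Unless $\beta$ is a vertex, it begins with an edge of $E_{N^\mu}$, and then $s_\beta^*Q_{s(\mu)}^{N^\mu}=0$. So (KP3) gives
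\begin{equation}\label{eq-initial}
s_\lambda^*S_\mu^N=\begin{cases}s_\alpha Q_{s(\mu)}^{N^\mu}&\text{if $\mu=\lambda\alpha$,}\\ 0&\text{if $\mu\notin\lambda\Lambda$.}\end{cases}
\end{equation}
If $\lambda\neq\mu$, then $\mu\notin\lambda\Lambda$ or $\lambda\notin\mu\Lambda$, so \eqref{eq-initial} and its adjoint give \eqref{gapa}. Applying \eqref{eq-initial} to the edges in $E_n\subseteq F_N$ gives \eqref{gapb}.

By \eqref{gapb} it suffices to prove \eqref{gapc} for $n=0$. We do so for all $v$ and $N$ by induction on the greatest length of a path in $vF_N$. Let $D=p_v-\sum_{\mu\in vF_N}S_\mu^N(S_\mu^N)^*$. By \eqref{gapa}, $DS_\mu^N=0$ for all $\mu\in vF_N$. Let $f\in vE_N$. Since $fF_{N^f}\subseteq vF_N$, the inductive hypothesis applies at $s(f)$ and $N^f$, and gives
\[
s_fs_f^*=\sum_{\nu\in s(f)F_{N^f}}S_{f\nu}^N(S_{f\nu}^N)^*.
\]
Hence $Ds_fs_f^*=0$ for every $f\in vE_N$, and $D=DQ_v^N=DS_v^N=0$.
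\end{proof}

\begin{defn}
The \emph{desingularisation} $\hL$ has the live pairs as its vertices. Its paths are the triples $(n,\lambda,m)$ such that
\[
n,m\in\N^l,\qquad\lambda\in F_{n+m}\setminus E_n\Lambda,\qquad (s(\lambda),(n+m)^\lambda)\text{ is live}.
\]
This path has range $(r(\lambda),n)$, source $(s(\lambda),(n+m)^\lambda)$ and degree $m$. Composition is given by
\[
(n,\lambda,m)\,((n+m)^\lambda,\mu,m')=(n,\lambda\mu,m+m').
\]
\end{defn}

\begin{prop}\label{prop-graph}
With these operations, $\hL$ is a row-finite $l$-graph without sources.
\end{prop}

\begin{proof}
For $\lambda\in F_N$, Lemma~\ref{lem-gap}\eqref{gapa} shows that $S_\lambda^N\neq0$ if and only if $(s(\lambda),N^\lambda)$ is live. So the range of each path is live by Lemma~\ref{lem-gap}\eqref{gapb}, and each live pair receives a path of every degree by Lemma~\ref{lem-gap}\eqref{gapc}. It receives only finitely many of each degree by Lemma~\ref{lem-F}\eqref{Fa}. The paths of degree $0$ are the $(n,v,0)$ with $(v,n)$ live.

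We next observe that
\begin{equation}\label{eq-max}
\lambda,\lambda'\in F_N,\quad\mu\notin E_{N^\lambda}\Lambda,\quad\lambda\mu\in\lambda'\Lambda\quad\Longrightarrow\quad\lambda\in\lambda'\Lambda.
\end{equation}
Indeed, the path $\alpha$ supplied by (M1) is an initial segment of $\mu$ and lies in $F_{N^\lambda}$, so it must be a vertex.

Consider a composable pair as in the definition. Then $\lambda\mu\in F_{n+m+m'}$ by Lemma~\ref{lem-F}. Taking $N=n+m$ and $\lambda'\in E_n$ in \eqref{eq-max} shows that $\lambda\mu\notin E_n\Lambda$. So composition is well defined, and it is plainly associative.

It remains to factorise a path $(n,\sigma,m+m')$. Put $N=n+m$, and write $\sigma=\lambda\mu$ with $\lambda\in F_N$ as long as possible. Then $\lambda\notin E_n\Lambda$ because $\sigma\notin E_n\Lambda$, and $\mu\notin E_{N^\lambda}\Lambda$ by maximality and Lemma~\ref{lem-F}\eqref{Fb}. Since $\lambda,\sigma\in F_{N+m'}$, Lemma~\ref{lem-F}\eqref{Fc} gives $\mu\in F_{N^\lambda+m'}$. Thus $(N^\lambda,\mu,m')$ is a path. Its range is live, so $(n,\lambda,m)$ is a path too, and we have the required factorisation. If $\sigma=\lambda'\mu'$ gives another, then \eqref{eq-max} shows that $\lambda$ and $\lambda'$ are initial segments of each other. Hence $\lambda=\lambda'$ and $\mu=\mu'$.
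\end{proof}

\section{The Morita equivalence of $\KP_R(\Lambda)$ and $\KP_R(\hL)$}\label{sec-Morita}

We keep the notation of \S\ref{sec-desing}, and write $t_\gamma,t_\gamma^*$ for the generators of $\KP_R(\hL)$ and $C^*(\hL)$. Since $E_0=\emptyset$, the set $V:=\Lambda^0\times\{0\}$ consists of vertices of $\hL$.

\begin{thm}\label{thm-main}
Let $\Lambda$ be a finitely aligned $k$-graph. Let $l=k+1$, or let $l=k$ if $\Lambda$ is row-finite in all but at most one colour. Let $\hL$ be the row-finite $l$-graph without sources built from a truncation of rank $l$.
\begin{enumerate}
\item\label{maina} For every $R$, there is an involution-preserving isomorphism of $\KP_R(\Lambda)$ onto the corner
\[
\lsp\{t_\gamma t_\eta^*:r(\gamma),r(\eta)\in V\}\subseteq\KP_R(\hL)
\]
which takes elements of degree $m$ to elements of degree $\rho(m)$. This corner generates $\KP_R(\hL)$ as an ideal, and $\KP_R(\Lambda)$ is Morita equivalent to $\KP_R(\hL)$.
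\item\label{mainb} $C^*(\Lambda)$ is isomorphic to the corner of $C^*(\hL)$ determined by $\sum_{x\in V}t_x$, and this corner is full.
\end{enumerate}
\end{thm}

\begin{proof}
Let $A=\KP_R(\Lambda)$. Let $\mathcal M$ be the algebra of finitely supported $\N^l\times\N^l$ matrices over $A$, with matrix units $\theta_{n,n'}$. We grade $\mathcal M$ by $\Z^l$, giving $a\otimes\theta_{n,n'}$ degree $\rho(m)+n'-n$ when $a$ has degree $m$. For $\gamma=(n,\lambda,m)\in\hL$, set
\[
T_\gamma:=S_\lambda^{n+m}\otimes\theta_{n,(n+m)^\lambda},\qquad T_\gamma^*:=(S_\lambda^{n+m})^*\otimes\theta_{(n+m)^\lambda,n}.
\]
Then $T_\gamma$ has degree $m$, and the vertex elements $T_{(v,n)}=Q_v^n\otimes\theta_{n,n}$ are mutually orthogonal idempotents. If $(n',\mu,m')$ has range $s(\gamma)$, then Lemma~\ref{lem-gap}\eqref{gapb} gives
\[
S_\lambda^{n+m}S_\mu^{n'+m'}=s_\lambda Q_{r(\mu)}^{n'}S_\mu^{n'+m'}=s_\lambda S_\mu^{n'+m'}=S_{\lambda\mu}^{n+m+m'},
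\]
so (KP2) holds. The two relations \eqref{eq-oldKP} follow from parts \eqref{gapa} and \eqref{gapc} of Lemma~\ref{lem-gap}. So there is a graded homomorphism $\phi:\KP_R(\hL)\to\mathcal M$ with $\phi(t_\gamma)=T_\gamma$ and $\phi(t_\gamma^*)=T_\gamma^*$. By \eqref{eq-nonzero} and the graded-uniqueness theorem, $\phi$ is injective.

We claim that
\begin{equation}\label{eq-range}
\phi\big(t_{(v,n)}\KP_R(\hL)t_{(w,n')}\big)=Q_v^nAQ_w^{n'}\otimes\theta_{n,n'}
\end{equation}
for all live $(v,n)$ and $(w,n')$. The inclusion $\subseteq$ is clear. For the converse, take $\mu\in v\Lambda$ and $\nu\in w\Lambda$ with $s(\mu)=s(\nu)$. Choose $N\in\N^l$ so large that $L:=N+\rho(\mu)$ and $L':=N+\rho(\nu)$ satisfy $L\geq n$, $L'\geq n'$, $\mu\in F_L$ and $\nu\in F_{L'}$. Expanding $p_{s(\mu)}$ by Lemma~\ref{lem-gap}\eqref{gapc} gives
\[
s_\mu s_\nu^*=\sum_{\alpha\in s(\mu)F_N}S_{\mu\alpha}^{L}(S_{\nu\alpha}^{L'})^*.
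\]
By Lemma~\ref{lem-gap}\eqref{gapb}, it follows that
\[
Q_v^ns_\mu s_\nu^*Q_w^{n'}\otimes\theta_{n,n'}=\sum_\alpha T_{(n,\mu\alpha,L-n)}T^*_{(n',\nu\alpha,L'-n')},
\]
where now $\alpha$ also satisfies $\mu\alpha\notin E_n\Lambda$ and $\nu\alpha\notin E_{n'}\Lambda$, and $(s(\alpha),N^\alpha)$ is live. This proves \eqref{eq-range}.

Taking $n=n'=0$ shows that $\phi$ maps the corner onto $A\otimes\theta_{0,0}$, which gives the isomorphism in \eqref{maina}. By \eqref{eq-range}, all three factors in
\[
T_{(v,n)}=(Q_v^n\otimes\theta_{n,0})\,T_{(v,0)}\,(Q_v^n\otimes\theta_{0,n})
\]
lie in the range of $\phi$, so the corner generates $\KP_R(\hL)$ as an ideal. Therefore $\sum_{x\in V}\KP_R(\hL)t_x$ and $\sum_{x\in V}t_x\KP_R(\hL)$, paired by multiplication, form a surjective Morita context.

For \eqref{mainb}, the same formulas define a Cuntz-Krieger $\hL$-family in $C^*(\Lambda)\otimes\mathcal K(\ell^2(\N^l))$. Its vertex projections are nonzero: if $\mu\in v\Lambda$ has no common extension with any edge of $vE_n$, then $Q_v^ns_\mu=s_\mu$. The gauge action on $C^*(\Lambda)$ and conjugation by diagonal unitaries give an action of $\T^l$ in which $z$ multiplies $s_\lambda\otimes\theta_{n,n'}$ by $z^{\rho(\lambda)+n'-n}$. So the associated homomorphism on $C^*(\hL)$ is injective by the gauge-invariant uniqueness theorem. The rest of the argument goes through on taking closures.
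\end{proof}

\begin{rmk}
If $k=l=1$, then $\rho$ is the identity in Proposition~\ref{prop-trunc}. So the Leavitt path algebra of any countable graph is graded isomorphic to a full corner of that of a row-finite graph without sources. If $\Lambda$ is row-finite, one may also take $\rho$ to be the identity and $E_n=\bigcup_{n_i\geq1}\Lambda^{e_i}$. This gives a $\Z^k$-graded Morita equivalence like that of \cite{CFaH}, with no convexity hypothesis.
\end{rmk}

\section{A $k$-graph which needs an extra colour}\label{sec-example}

We first define a $2$-graph $\Theta$ with three vertices $v,u,u'$. Call the two colours blue and red. The edges with range $v$ are blue loops $b$ and $a_n$ $(n\in\Z)$, and red loops $g$ and $f_n$ $(n\in\Z)$. They satisfy
\begin{equation}\label{eq-core}
bg=gb,\qquad a_ng=ga_{n+1},\qquad f_nb=bf_{n+1},\qquad a_mf_{m+n}=f_na_{m+n}.
\end{equation}
The edges with range $u$ are a red loop $G$, red edges $h_n$ $(n\in\Z)$, and a blue edge $c_z$ for each blue loop $z$ at $v$. The $h_n$ and $c_z$ have source $v$, and
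\begin{equation}\label{eq-top}
c_zg=Gc_z,\qquad c_zf_n=h_nz.
\end{equation}
The edges with range $u'$ are a blue loop $G'$, blue edges $h_n'$ $(n\in\Z)$, and a red edge $c_z'$ for each red loop $z$ at $v$. The $h'_n$ and $c'_z$ have source $v$, and $c_z'b=G'c_z'$ and $c_z'a_n=h_n'z$.

These rules pair the blue-red paths of length two bijectively with the red-blue ones, preserving ranges and sources, so they determine a $2$-graph \cite[\S6]{KP}. A blue edge and a red edge with the same range have exactly one minimal common extension, so $\Theta$ is finitely aligned. Swapping $b$ with $g$, $a_n$ with $f_n$, and primed with unprimed symbols is a colour-reversing symmetry of $\Theta$.

For $k\geq2$ let $\Lambda_k:=\Theta\times\N^{k-2}$, where $\N^{k-2}$ is the one-vertex graph with a single path of each degree. Then $\Lambda_k$ is a finitely aligned $k$-graph, and is row-finite in colours $3,\dots,k$.

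\begin{thm}\label{thm-sharp}
Let $k\geq2$, let $K$ and $K'$ be fields, and let $\Gamma$ be a row-finite $l$-graph, possibly with sources, with $l\leq k$. Then the rings $\KP_K(\Lambda_k)$ and $\KP_{K'}(\Gamma)$ are not Morita equivalent.
\end{thm}

\begin{cor}
For $k$ and $\Gamma$ as in Theorem~\ref{thm-sharp}, and any $R$, there is no $R$-linear surjective Morita context between $\KP_R(\Lambda_k)$ and $\KP_R(\Gamma)$. The boundary-path groupoids of $\Lambda_k$ and $\Gamma$ are not equivalent.
\end{cor}

\begin{proof}
For the first assertion, tensor with a residue field of $R$. For the second, the Kumjian-Pask algebra is the Steinberg algebra of the boundary-path groupoid \cite{CP}, and equivalent ample Hausdorff groupoids have Morita equivalent Steinberg algebras \cite{CS}.
\end{proof}

We prove Theorem~\ref{thm-sharp} in \S\ref{sec-sharp}. The vertices $u$ and $u'$ are there to control the powers of $s_g$ and $s_b$ in an arbitrary grading, and the relations \eqref{eq-core} then supply the contradiction.

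From now on $A:=\KP_K(\Lambda_k)$; this algebra is unital. A subset of $\Lambda_k$ is exhaustive exactly when its projection to $\Theta$ is. Comparing universal properties, we can therefore identify
\[
A=\KP_K(\Theta)\otimes K[x_3^{\pm1},\dots,x_k^{\pm1}],
\]
with $s_{(\lambda,m)}=s_\lambda\otimes x^m$ and $x_i^*=x_i^{-1}$. For $j\geq0$ and $m\geq0$, the relations \eqref{eq-top} give
\begin{equation}\label{eq-intertwine}
s_\tau^*s_G^js_\tau=s_g^j\qquad\text{when }\tau=G^mc_z,
\end{equation}
where $s_g^0$ means $p_v$.

\begin{lemma}\label{lem-quotient}
There is a surjective $K$-algebra homomorphism $\pi$ from $A$ onto $K[X^{\pm1},x_3^{\pm1},\dots,x_k^{\pm1}]$ with $\pi(s_G)=X$, $\pi(s_G^*)=X^{-1}$ and $\pi(x_i)=x_i$. Its kernel $I$ satisfies $I=I^2=I^*$. For each finite $Y\subseteq I$ there is a path $\tau=G^mc_z$ such that $ys_G^js_\tau=0$ for all $y\in Y$ and $j\geq0$.
\end{lemma}

\begin{proof}
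It is enough to treat $k=2$ and then tensor. The paths in $\Theta$ with source $u$ are the powers of $G$, including $G^0=u$. For any other path $\nu$, we claim that
\begin{equation}\label{eq-avoid}
\Theta^{\min}(\nu,G^mc_z)=\emptyset\quad\text{for all $m\geq|\nu|$ and all but at most one $z$.}
\end{equation}
We may assume $r(\nu)=u$. If $\nu$ is red, the claim holds because $\nu\neq G^{|\nu|}$. Otherwise $\nu$ begins with exactly one blue edge $c_{z'}$, whereas $G^mc_z=c_zg^m$ begins with $c_z$. This proves \eqref{eq-avoid}.

Send $s_G^j$ and $s_G^{*j}$ to $X^j$ and $X^{-j}$, and send $s_\nu$ and $s_\nu^*$ to $0$ when $\nu$ is not a power of $G$. Relations (KP1)--(KP3) are easily checked. By \eqref{eq-avoid}, every finite exhaustive subset of $u\Theta$ contains a power of $G$, so (KP4) holds too. This defines $\pi$.

A combination $\sum r_{ij}s_G^is_G^{*j}$ lies in $I$ if and only if $\sum_{i-j=n}r_{ij}=0$ for all $n$. So $I$ is spanned by the elements
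\[
s_\mu s_\nu^*\quad(s(\mu)=s(\nu)\neq u)\qquad\text{and}\qquad s_G^i(p_u-s_Gs_G^*)s_G^{*j}\quad(i,j\geq0).
\]
Thus $I$ is generated by self-adjoint idempotents, and $I=I^2=I^*$. Each spanning element annihilates $s_{G^mc_z}$ for all large $m$ and all but at most one $z$, by \eqref{eq-avoid} for the first kind and directly for the second. Since there are infinitely many $z$, the last assertion follows.
\end{proof}

For $q\in\Z^k$ define
\[
y_q:=s_b^{(q_1)}s_g^{(q_2)}x_3^{q_3}\cdots x_k^{q_k}\in p_vAp_v,
\]
where $s^{(j)}$ means $s^j$, $p_v$ or $(s^*)^{-j}$ according as $j>0$, $j=0$ or $j<0$. Since $\Theta^{\min}(b,g)=\{(g,b)\}$, both $s_b$ and $s_b^*$ commute with $s_g$ and $s_g^*$. Hence $y_q^*=y_{-q}$, and $y_q^j=y_{jq}$ for $j\geq1$. Each $y_q$ is nonzero and has degree $q$ in the standard grading of $A$.

\section{The rank cannot be lowered}\label{sec-sharp}

We suppose, aiming for a contradiction, that there is a surjective Morita context between $A':=\KP_{K'}(\Gamma)$ and $A$. Write $1_A=\sum_{i=1}^Jn_im_i$. As usual, $a\mapsto(m_ian_j)_{i,j}$ is an isomorphism of $A$ onto $PM_J(A')P$, where the idempotent $P$ is the image of $1_A$ and generates $M_J(A')$ as an ideal. Denote the generators of $A'$ by $t_\gamma,t_\gamma^*$. Choose a finite $U\subseteq\Gamma^0$ such that $P$ lies in
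\[
B:=\lsp_{K'}\{t_\gamma t_\eta^*\otimes\theta_{i,j}:r(\gamma),r(\eta)\in U,\ 1\leq i,j\leq J\}.
\]
Then $B$ is a unital $\Z^l$-graded $K'$-algebra, with the $\theta_{i,j}$ in degree $0$, and
\[
A=PBP,\qquad BPB=B.
\]
Neither $P$ nor the generators of $A$ need be homogeneous in $B$. The \emph{degrees} of an element will always mean the degrees of its nonzero homogeneous components in $B$, and $a^*$ will always refer to the involution of $A$. An integer $C$ also stands for the vector $(C,\dots,C)$, and $n$ is \emph{within $C$ of $n'$} if $-C\leq n-n'\leq C$.

For $n\in\N^l$, let $B[n]$ be the span of those $t_\gamma t_\eta^*\otimes\theta_{i,j}\in B$ with $d(\gamma)\leq n$. These graded subspaces increase with $n$ and have union $B$. The next lemma is the only place where we use row-finiteness of $\Gamma$.

\begin{lemma}\label{lem-level}
\begin{enumerate}
\item\label{leva} Each homogeneous component of $B[n]$ is finite-dimensional over $K'$.
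\item\label{levb} If $a\in B[n]$ has all its degrees at most $m\in\Z^l$, and $a'\in B[n']$, then $aa'\in B[n\vee(m+n')]$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are only finitely many paths with range in $U$ and bounded degree, which gives \eqref{leva}. For \eqref{levb}, we may suppose that $a=t_\gamma t_\eta^*\otimes\theta_{i,j}$ with $d(\gamma)\leq n$ and $d(\gamma)-d(\eta)\leq m$. By (KP3), $t_\gamma t_\eta^*t_{\gamma'}t_{\eta'}^*$ is a sum of terms $t_{\gamma\alpha}t_{\eta'\beta}^*$ with $d(\gamma\alpha)=d(\gamma)\vee(d(\gamma)-d(\eta)+d(\gamma'))$.
\end{proof}

The following fact is surely known, but its proof is short.

\begin{lemma}\label{lem-idempotent}
In a $\Z^l$-graded ring $B$, every ideal $L$ with $L^2=L$ is graded.
\end{lemma}

\begin{proof}
Let $\epsilon=(\epsilon_1,\dots,\epsilon_l)$ be central indeterminates, and write $(1+\epsilon)^n=\prod_i(1+\epsilon_i)^{n_i}$. The map $\chi(\sum_na_n)=\sum_na_n(1+\epsilon)^n$, where $a_n$ has degree $n$, is a ring homomorphism $B\to B[[\epsilon]]$. Its constant term is the identity map, so the image of $\chi(L)$ in $(B/L)[[\epsilon]]$ consists of series without constant term. Since $L=L^j$ for all $j$, this image is zero. So for $a\in L$ we have $\sum_n(a_n+L)(1+\epsilon)^n=0$. After multiplying by a power of $1+\epsilon$ we may assume that every exponent lies in $\N^l$. The $(1+\epsilon)^n$ with $n\in\N^l$ form a $\Z$-basis of $\Z[\epsilon]$, so each $a_n\in L$.
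\end{proof}

\begin{prop}\label{prop-linear}
\begin{enumerate}
\item\label{lina} There are a homomorphism $w:\Z^k\to\Z^l$ and an integer $C\geq1$ such that, for every $q\in\Z^k$, all degrees of $y_q$ are within $C$ of $w(q)$.
\item\label{linb} If a subset of $p_vAp_v\cap B[n]$ is linearly independent over $K$, and the degrees of its elements lie in a fixed finite set, then it is finite.
\end{enumerate}
\end{prop}

\begin{proof}
Let $I$ be the ideal of Lemma~\ref{lem-quotient}, and put $L=BIB$. Then $PLP=I$, $LP=BI$ and $PL=IB$. Also $L^2=L$, so $B/L$ is graded by Lemma~\ref{lem-idempotent}, and hence so is its centre. Since $P+L$ is a full idempotent of the unital ring $B/L$, multiplication by $P+L$ is an isomorphism of this centre onto the centre of $A/I$, which is the whole Laurent polynomial ring $\pi(A)$. Thus the centre of $B/L$ is a $\Z^l$-graded domain. Its units are therefore homogeneous, as one sees by ordering $\Z^l$ lexicographically.

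Let $T$ be one of $s_G,x_3,\dots,x_k$. Then $\pi(T)$ is a unit with inverse $\pi(T^*)$. So there are homogeneous $Z,Z'\in B$, of degrees $w_T$ and $-w_T$ say, such that
\[
ZP-T\in LP=BI\qquad\text{and}\qquad PZ'-T^*\in PL=IB.
\]
Only finitely many elements of $I$ are needed to express these two differences. Applying Lemma~\ref{lem-quotient} to those elements and their adjoints, and remembering that the $x_i$ are central in $A$, we find $\tau=G^mc_z$ with
\[
(ZP-T)T^js_\tau=0\qquad\text{and}\qquad s_\tau^*T^{*j}(PZ'-T^*)=0\qquad(j\geq0).
\]
By induction, $T^js_\tau=Z^js_\tau$ and $s_\tau^*T^{*j}=s_\tau^*Z'^j$. So the degrees of $s_\tau^*T^js_\tau$ and $s_\tau^*T^{*j}s_\tau$ are within a constant, independent of $j$, of $jw_T$ and $-jw_T$ respectively. By \eqref{eq-intertwine}, these elements are $s_g^{(\pm j)}$ when $T=s_G$, and they are $p_vx_i^{\pm j}$ when $T=x_i$. By symmetry, the same argument at $u'$ deals with $s_b^{(\pm j)}$. Multiplying these $k$ estimates gives \eqref{lina}.

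For \eqref{linb}, we compare the two fields of scalars. The map $\alpha'\mapsto\pi(\alpha'P)$ is a unital homomorphism from the field $K'$ to a Laurent polynomial ring over $K$. Its image lies in $K$, because adding $1$ to a non-constant unit gives a nonzero non-unit. So for each $\alpha'\in K'$ there is $\alpha\in K$ such that the central element $y:=\alpha'P-\alpha1_A$ of $A$ lies in $I$. Choosing $\tau$ with $ys_\tau=0$ gives $yp_v=s_\tau^*ys_\tau=0$. Thus $K'$ acts on $p_vAp_v$ through scalars from $K$, and $K$-independent subsets of $p_vAp_v$ are $K'$-independent. Now apply Lemma~\ref{lem-level}\eqref{leva}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
Take $w$ and $C$ from Proposition~\ref{prop-linear}. For each $q\in\Z^k$, choose $n(q)\in\N^l$ with $y_q,y_{-q}\in B[n(q)]$.

\emph{Step 1: there exists $q$ with $w(q)\geq1$.}
Suppose that $w(q)\leq0$. Then every $y_q^j=y_{jq}$ has all degrees at most $C$, so Lemma~\ref{lem-level}\eqref{levb} and induction give
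\begin{equation}\label{eq-powers}
y_q^j\in B[n(q)+C]\qquad(j\geq1).
\end{equation}
If $w(q)=0$ and $q\neq0$, then the $y_{jq}$ also have degrees within $C$ of $0$. They are linearly independent over $K$, as the standard grading of $A$ shows, and this contradicts Proposition~\ref{prop-linear}\eqref{linb}. So $w$ is injective. Since $l\leq k$, we must have $l=k$, and $w(\Z^k)$ has finite index in $\Z^l$. The assertion follows.

\emph{Step 2: if $w(q)\geq1$, then $q_1\geq0$ and $q_2\geq0$.}
For $0\leq i\leq j$, the degrees of $y_{-q}^jy_q^i$ are within $2C$ of $(i-j)w(q)$, and so are at most $2C$. Starting from \eqref{eq-powers} for $-q$ and using Lemma~\ref{lem-level}\eqref{levb} repeatedly, we find that all the elements $y_{-q}^jy_q^j$ lie in $B[n(q)+2C]$. Their degrees are within $2C$ of $0$. Now
\[
y_{-q}^jy_q^j=s_{\lambda^j}s_{\lambda^j}^*,\qquad\text{where }\lambda=b^{\max(-q_1,0)}g^{\max(-q_2,0)}.
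\]
If $q_1<0$ or $q_2<0$, then $s_\lambda^*$ annihilates $s_{a_0}$ or $s_{f_0}$, and so $s_\lambda s_\lambda^*\neq p_v$. The $s_{\lambda^j}s_{\lambda^j}^*$ then form a strictly decreasing sequence of idempotents, and hence are linearly independent. This again contradicts Proposition~\ref{prop-linear}\eqref{linb}.

\emph{Step 3: infinitely many $s_{a_n}$ lie in a single $B[h]$.}
For $n,j\geq0$, the relations \eqref{eq-core} give
\begin{gather}
s_{a_{n+j}}=s_g^{*j}s_{a_n}s_g^j,\qquad s_{f_{n+j}}=s_b^{*j}s_{f_n}s_b^j,\label{eq-shift}\\
s_{f_n}=s_{a_n}^*s_{f_0}s_{a_n},\qquad s_{a_n}=s_{f_n}^*s_{a_0}s_{f_n}.\label{eq-copy}
\end{gather}
Let $\mathcal E=\{s_{a_n},s_{f_n}:n\geq0\}$. By \eqref{eq-shift} with $n=0$ and Proposition~\ref{prop-linear}\eqref{lina}, the degrees of the elements of $\mathcal E$ and their adjoints form a finite set. Increase $C$ so that all these degrees are within $C$ of $0$, and so that $s_{a_0}$, $s_{f_0}$ and their adjoints lie in $B[C]$.

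Say that $z\in A$ has \emph{height at most} $h\in\N^l$ if $z,z^*\in B[h]$. Suppose that $z\in\mathcal E$ has height at most $h$. Two applications of Lemma~\ref{lem-level}\eqref{levb} give each of the following.
\begin{enumerate}
\item[(i)] The elements $z^*s_{a_0}z$ and $z^*s_{f_0}z$ have height at most $h+2C$.
\item[(ii)] For $r\in\Z^k$, the element $y_r^*zy_r$ has height at most $H_r\vee(h-w(r)+C)$, where $H_r:=n(r)\vee(n(r)-w(r)+2C)$.
\end{enumerate}

By Steps 1 and 2, there is $q^\circ$ with $w(q^\circ)\geq1$ and $q_1^\circ,q_2^\circ\geq0$. For large $j$, the vector $q:=jq^\circ+e_1+e_2$ satisfies $q_1,q_2\geq1$ and $w(q)\geq6C$. Write $q=r+r'$ with $r'=q_2e_2$. Since the $x_i$ are central, \eqref{eq-shift} says that
\[
s_{f_{n+q_1}}=y_r^*s_{f_n}y_r\qquad\text{and}\qquad s_{a_{n+q_2}}=y_{r'}^*s_{a_n}y_{r'}.
\]
Suppose that $s_{a_n}$ has height at most $h$. Using \eqref{eq-copy} with (i), and these two identities with (ii), we obtain in turn the following bounds for heights:
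\begin{align*}
s_{f_n}&:\quad h+2C,\\
s_{f_{n+q_1}}&:\quad H_r\vee(h-w(r)+3C),\\
s_{a_{n+q_1}}&:\quad (H_r+2C)\vee(h-w(r)+5C),\\
s_{a_{n+q_1+q_2}}&:\quad H\vee(h-w(q)+6C),
\end{align*}
where $H:=H_{r'}\vee(H_r-w(r')+3C)$ does not depend on $n$ or $h$. Since $w(q)\geq6C$, the last bound is at most $H\vee h$. By induction, $s_{a_n}\in B[H\vee C]$ whenever $n\geq0$ is a multiple of $q_1+q_2$.

These infinitely many elements have degrees within $C$ of $0$. They are linearly independent over $K$, because $s_{a_m}^*s_{a_n}=\delta_{m,n}p_v$. This contradicts Proposition~\ref{prop-linear}\eqref{linb}, and completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} G. Abrams and G. Aranda Pino, \emph{The Leavitt path algebras of arbitrary graphs}, Houston J. Math. \textbf{34} (2008), 423--442.

\bibitem{ACaHR} G. Aranda Pino, J. Clark, A. an Huef and I. Raeburn, \emph{Kumjian-Pask algebras of higher-rank graphs}, Trans. Amer. Math. Soc. \textbf{365} (2013), 3613--3641.

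\bibitem{B} C.H. Bennett, \emph{Time/space trade-offs for reversible computation}, SIAM J. Comput. \textbf{18} (1989), 766--776.

\bibitem{CFaH} L.O. Clark, C. Flynn and A. an Huef, \emph{Kumjian-Pask algebras of locally convex higher-rank graphs}, J. Algebra \textbf{399} (2014), 445--474.

\bibitem{CP} L.O. Clark and Y.E.P. Pangalela, \emph{Kumjian-Pask algebras of finitely aligned higher-rank graphs}, J. Algebra \textbf{482} (2017), 364--397.

\bibitem{CS} L.O. Clark and A. Sims, \emph{Equivalent groupoids have Morita equivalent Steinberg algebras}, J. Pure Appl. Algebra \textbf{219} (2015), 2062--2075.

\bibitem{D} P. Dehornoy, \emph{The subword reversing method}, Internat. J. Algebra Comput. \textbf{21} (2011), 71--118.

\bibitem{DT} D. Drinen and M. Tomforde, \emph{The $C^*$-algebras of arbitrary graphs}, Rocky Mountain J. Math. \textbf{35} (2005), 105--135.

\bibitem{F} C. Farthing, \emph{Removing sources from higher-rank graphs}, J. Operator Theory \textbf{60} (2008), 165--198.

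\bibitem{GS} J.L. Garc\'ia and J.J. Sim\'on, \emph{Morita equivalence for idempotent rings}, J. Pure Appl. Algebra \textbf{76} (1991), 39--56.

\bibitem{KP} A. Kumjian and D. Pask, \emph{Higher rank graph $C^*$-algebras}, New York J. Math. \textbf{6} (2000), 1--20.

\bibitem{RSY04} I. Raeburn, A. Sims and T. Yeend, \emph{The $C^*$-algebras of finitely aligned higher-rank graphs}, J. Funct. Anal. \textbf{213} (2004), 206--240.

\bibitem{W} S.B.G. Webster, \emph{The path space of a higher-rank graph}, Studia Math. \textbf{204} (2011), 155--185.

\end{thebibliography}

\end{document}
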